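\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}
\def\L{\mathscr L}\def\PP{\mathscr P}\def\G{\mathscr G}
\def\<{\langle}\def\>{\rangle}
\title{\bf Long Time Entropy-Cost type Propagation of Chaos for L\'evy Noise of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove propagation of chaos in relative entropy, uniformly in time, for mean field particle systems with additive L\'evy noise and a stable limit equation. The L\'evy measure is required to dominate $\ell(|z|)|z|^{-d}\e^{-\theta|z|}\d z$ with $\inf\ell>0$ and $\ell(0+)=\infty$. This admits every stable index $\alpha\in(0,2)$, and the result fails for bounded $\ell$. The drift is dissipative only at long distance, the interaction may be unbounded, and the initial error is measured by a transport cost. For $\alpha$-stable noise and an interaction of growth order $\gamma<\alpha$, the entropy of all $N$ particles is at most of order $1$, $\log N$ or $N^{2-\alpha/\gamma}$, according as $\gamma$ is below, at or above $\alpha/2$. The two unbounded orders are attained. In the last regime the bound $kN^{1-\alpha/\gamma}$ for $k$ particles is optimal for all $k\gtrsim\log N$. This answers a question left open by Huang, Yang and Yuan.
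\end{abstract}

\section{Introduction}

Write $\PP(\R^n)$ for the probability measures on $\R^n$ and $\PP_\gamma(\R^n)$ for those with a finite moment of order $\gamma$, so that $\PP_0=\PP$. Put
$$h(r)=\sqrt{1+r^2}-1,\qquad h(z)=h(|z|),\qquad \<z\>=\sqrt{1+|z|^2},\qquad r\ge0,\ z\in\R^d .$$
For $\mu,\tilde\mu\in\PP((\R^d)^k)$, the quantities $\W_2(\mu,\tilde\mu)^2$, $\widetilde\W_1(\mu,\tilde\mu)$ and $\W_h(\mu,\tilde\mu)$ are the optimal transport costs, possibly infinite, associated with
$$\sum_{i=1}^k|x^i-y^i|^2,\qquad \sum_{i=1}^k|x^i-y^i|,\qquad \sum_{i=1}^kh(x^i-y^i).$$
When $k=1$ we write $\W_1$ for $\widetilde\W_1$. Note that $\W_h\le\frac12\W_2^2\wedge\widetilde\W_1$. The relative entropy $\Ent(\mu|\tilde\mu)$ equals $\mu(\log\frac{\d\mu}{\d\tilde\mu})$ if $\mu\ll\tilde\mu$, and $\infty$ otherwise.

Let $Z^1,Z^2,\dots$ be independent copies of a L\'evy process $Z$ on $\R^d$ with L\'evy measure $\nu$. Its drift and Gaussian part are arbitrary. We compare the particle system
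\begin{equation}\label{PS}
\d X^i_t=b^{(0)}(X^i_t)\d t+\frac1N\sum_{l=1}^Nb^{(1)}(X^i_t,X^l_t)\d t+\d Z^i_t,\qquad 1\le i\le N,
\end{equation}
with the McKean--Vlasov SDE
\begin{equation}\label{MV}
\d Y_t=b^{(0)}(Y_t)\d t+\int_{\R^d}b^{(1)}(Y_t,y)\L_{Y_t}(\d y)\d t+\d Z_t .
\end{equation}
As in \cite{HYY}, $P_t^*\mu_0$ is the law of $Y_t$ when $Y_0$ has law $\mu_0$, and $(P_t^{[k],N})^*\mu_0^N$ is the law of $(X^1_t,\dots,X^k_t)$ when $X_0$ has law $\mu_0^N$. We abbreviate $P^N_t=P_t^{[N],N}$.

For Brownian noise the entropic theory is well developed. Jabin and Wang \cite{JW} bound the entropy of all $N$ particles independently of $N$ on finite time intervals, which gives the rate $k/N$ for $k$ particles. Their method tolerates vanishing noise, but it starts from finite initial entropy and a regular limit density. Lacker \cite{L} improved the local rate to $k^2/N^2$; see \cite{LL} for uniformity in time and \cite{AL} for interactions that are not pairwise. In the entropy-cost estimates of \cite{CLRW,H}, the initial entropy is replaced by $\W_2^2$, so singular initial laws are allowed.

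For jump noise, the available estimates concern weaker distances. Liang, Majka and Wang \cite{LMW} obtained long time bounds in $\widetilde\W_1$. Cavallazzi proved finite time bounds under Lipschitz conditions \cite{C1}, and one-particle density estimates for bounded H\"older drifts with $\alpha>1$ \cite{C2}. The closest work is that of Huang, Yang and Yuan \cite{HYY}. For $\alpha$-stable noise with $\alpha\in(1,2)$, a weak Lipschitz interaction and $\delta<\alpha-1$, they prove
$$\|(P_t^{[k],N})^*\mu_0^N-(P_t^*\mu_0)^{\otimes k}\|_{var}\le ck\Big(\e^{-\lambda t}\frac{\widetilde\W_1(\mu_0^N,\mu_0^{\otimes N})}N+N^{-\frac\delta{1+\delta}}\Big),\qquad t\ge1.$$
They state the corresponding problem in relative entropy as open, for L\'evy noise in general and for stable noise in particular.

The obstacle identified in \cite{HYY} is the lack of a chain rule for nonlocal generators. There are two others. First, in a short time $s$ a change of drift moves a particle by about $s$, while the noise moves it by about $s^{1/\alpha}$. For $\alpha\le1$ the noise therefore no longer dominates at small scales. Second, with an unbounded interaction the empirical force can have infinite variance.

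Our main result is the estimate
\begin{equation}\label{main0}
\Ent\big((P_t^{[k],N})^*\mu_0^N\,\big|\,(P_t^*\mu_0)^{\otimes k}\big)
\le c\,\frac kN\Big\{\e^{-\lambda t}\big[\W_h(\mu_0^N,\mu_0^{\otimes N})+v_N(\mu_0)\big]+\Delta_N\Big\}
\end{equation}
for $t\ge t_0>0$. If $b^{(1)}(x,y)$ grows like $|y|^\gamma$, then
$$\Delta_N\asymp1+\int_{|z|>1}\big(|z|^{2\gamma}\wedge N|z|^\gamma\big)\nu(\d z),$$
and $v_N(\mu_0)$ is the analogous moment of $\mu_0$. More precisely:
\begin{enumerate}
\item[(a)] For coefficients with bounded Lipschitz derivatives, \eqref{main0} holds for noise of any order, including $\alpha\le1$, down to a threshold of Hartman--Wintner type \cite{HW} (Theorem \ref{T3}). It fails at that threshold (Proposition \ref{P3}).
\item[(b)] For $\alpha>1$ no differentiability is needed. In particular \eqref{main0} holds under the hypotheses of \cite[Theorem 4.1]{HYY}, with long time rate $kN^{1-\alpha}$ (Theorem \ref{T4}).
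\item[(c)] For stable noise the order of $\Delta_N$ cannot be lowered. When $\gamma>\alpha/2$, neither can the factor $k/N$, so the Brownian rate $k^2/N^2$ has no counterpart there (Theorem \ref{T5}).
\end{enumerate}
We treat additive noise only. When $\Delta_N$ is bounded, we obtain the local rate $k/N$ and do not claim that it is optimal for $k\ll N$.

As in \cite{H,HYY}, a long time transport estimate is combined with a short time regularization estimate. The main new step is the latter. We select one jump of each particle and condition on everything else. Both systems then become diffeomorphic images of the selected jumps, and their relative entropy is computed by an anticipating change of variables. The resulting Jacobian term is a regularized determinant, as in Ramer's formula for Gaussian measures \cite{R}, and its mean field part is bounded independently of $N$. Differentiation with respect to jump sizes goes back to Bismut \cite{B}; see also \cite{BC}.

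Section 2 reduces \eqref{main0} to a short time estimate. Section 3 verifies that estimate for general L\'evy noise. Section 4 treats rough coefficients for $\alpha>1$ and proves the lower bounds. Four auxiliary lemmas are proved in the Appendix.

\section{A general result on long time entropy-cost type propagation of chaos}

Fix $\gamma\in[0,1]$. Condition {\bf(A)} consists of the following three assumptions.
\begin{enumerate}
\item[{\bf(A1)}] $\int_{|z|>1}|z|^\gamma\nu(\d z)<\infty$, $b^{(0)}$ is continuous, and there are $K_1,K_b,K_b'\ge0$ such that
\begin{align*}
&\<b^{(0)}(x)-b^{(0)}(\tilde x),x-\tilde x\>\le K_1|x-\tilde x|^2,\\
&|b^{(1)}(x,y)-b^{(1)}(\tilde x,\tilde y)|\le K_b(|x-\tilde x|+|y-\tilde y|),\\
&|b^{(1)}(x,y)-b^{(1)}(x,\tilde y)|\le K_b'\<y-\tilde y\>^\gamma .
\end{align*}
\item[{\bf(A2)}] There are $K_2,R>0$ such that, for all $y$ and all $|x-\tilde x|\ge R$,
$$\<b^{(0)}(x)+b^{(1)}(x,y)-b^{(0)}(\tilde x)-b^{(1)}(\tilde x,y),x-\tilde x\>\le-K_2|x-\tilde x|^2 .$$
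\item[{\bf(A3)}] $\nu(\d z)\ge\ell(|z|)|z|^{-d}\e^{-\theta|z|}\d z$, where $\theta>0$, $\inf\ell>0$ and $\lim_{r\downarrow0}\ell(r)=\infty$.
\end{enumerate}
The last inequality in {\bf(A1)} is automatic for $\gamma=1$. For $\gamma=0$ it holds whenever $b^{(1)}$ is bounded.

For $\mu\in\PP_\gamma(\R^d)$, consider the decoupled SDE
\begin{equation}\label{DE}
\d Y_t=b^\mu_t(Y_t)\d t+\d Z_t,\qquad b_t^\mu(x)=b^{(0)}(x)+\int_{\R^d}b^{(1)}(x,y)(P_t^*\mu)(\d y),
\end{equation}
with transition kernels $P^\mu_{s,t}$. Its drift is one-sided Lipschitz with constant $K:=K_1+K_b$, and it inherits the bound in {\bf(A2)}. Since the noise is additive, \eqref{PS} and \eqref{DE} are solved path by path as monotone ODEs. Picard iteration on the interaction term, in the supremum norm, shows that \eqref{MV} is well posed among flows with locally bounded $\gamma$-th moments.

We also assume that the limit equation is stable.
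\begin{enumerate}
\item[{\bf(S)}] There is a bounded measurable function $\varepsilon$ with $\lim_{t\to\infty}\varepsilon(t)=0$ such that
$$h\big(\W_1(P_t^*\mu,P_t^*\tilde\mu)\big)\le\varepsilon(t)\W_h(\mu,\tilde\mu)$$
for all $t\ge0$ and all finitely supported $\mu,\tilde\mu$.
\end{enumerate}

The function $h$ is convex, $r\mapsto h(\sqrt r)$ is concave, and
\begin{equation}\label{h1}
\tfrac13(r^2\wedge r)\le h(r)\le\tfrac{r^2}2\wedge r,\qquad h(cr)\le(c\vee c^2)h(r),\qquad h\Big(\sum_{j=1}^nr_j\Big)\le n\sum_{j=1}^nh(r_j).
\end{equation}
By gluing couplings, $\W_h$ satisfies the triangle inequality for a chain of $n$ terms up to a factor $n$. Since $|\nabla h|\le1$ and $\|\nabla^2h\|\le1$, we also have
\begin{equation}\label{h2}
h(u+z)-h(u)-\<\nabla h(u),z\>\le\tfrac{|z|^2}2\wedge2|z|\le6h(z),\qquad u,z\in\R^d .
\end{equation}
Let $p_r(z)=c_dr^{-d}\e^{-h(z/r)}$, normalized to be a probability density. Then $|\nabla\log p_r|\le1/r$. Finally, set $V_N(z)=N^2h(\<z\>^\gamma/N)$ and
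$$\Delta_N=1+\int_{|z|>1}V_N\,\d\nu,\qquad v_N(\mu)=\iint V_N(x-y)\mu(\d x)\mu(\d y).$$
Constants denoted by $c,C,\lambda$ may change from line to line. They never depend on $N$, $k$, $t$ or the initial laws.

\begin{thm}\label{T2}
Assume {\bf(A)} and {\bf(S)}. There are $c,\lambda>0$ such that, for all $N\ge1$, $\mu_0\in\PP_\gamma(\R^d)$, $\mu_0^N\in\PP((\R^d)^N)$ and $t\ge0$,
\begin{equation}\label{WH}
\W_h\big((P^N_t)^*\mu_0^N,(P_t^*\mu_0)^{\otimes N}\big)\le c\,\mathcal E_N(t),
\end{equation}
where $\mathcal E_N(t)=\e^{-\lambda t}\big[\W_h(\mu_0^N,\mu_0^{\otimes N})+v_N(\mu_0)\big]+\Delta_N$.

Suppose in addition that, for some $\tau>0$ and all $N,\mu,\mu^N$,
\begin{equation}\label{E}
\Ent\big((P^N_\tau)^*\mu^N\,\big|\,(P_\tau^*\mu)^{\otimes N}\big)\le C\big[\W_h(\mu^N,\mu^{\otimes N})+v_N(\mu)+\Delta_N\big].
\end{equation}
Then, for $t\ge\tau$ and exchangeable $\mu_0^N$,
\begin{equation}\label{main}
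\Ent\big((P_t^{[k],N})^*\mu_0^N\,\big|\,(P_t^*\mu_0)^{\otimes k}\big)\le c\,\frac kN\,\mathcal E_N(t),\qquad1\le k\le N.
\end{equation}
For $k=N$ exchangeability is not needed.
\end{thm}

\begin{rem}\label{R2}
(1) By \eqref{h1}, $V_N(z)\asymp\<z\>^{2\gamma}\wedge N\<z\>^\gamma$. Hence $\Delta_N$ and $v_N(\mu_0)$ are always $o(N)$, and they are bounded under moments of order $2\gamma$. For rotationally invariant $\alpha$-stable noise,
\begin{equation}\label{rates}
\Delta_N\asymp\begin{cases}1,&\gamma<\alpha/2,\\ \log(1+N),&\gamma=\alpha/2,\\ N^{2-\alpha/\gamma},&\alpha/2<\gamma<\alpha.\end{cases}
\end{equation}

(2) By \eqref{h1} and Jensen's inequality, {\bf(S)} holds if $\W_1(P_t^*\mu,P_t^*\tilde\mu)\le C\e^{-\lambda t}\W_1(\mu,\tilde\mu)$. By Lemma \ref{LD} and Gronwall's inequality, this is the case when $b^{(0)}$ is dissipative at long distance and $K_b$ is small.

(3) Condition {\bf(S)} is necessary for \eqref{WH}. Indeed, apply \eqref{WH} with $\mu_0^N=\tilde\mu^{\otimes N}$, once for $\mu_0=\mu$ and once for $\mu_0=\tilde\mu$. Dividing by $N$ and letting $N\to\infty$ gives $\W_h(P_t^*\mu,P_t^*\tilde\mu)\le2c\e^{-\lambda t}\W_h(\mu,\tilde\mu)$. Moreover $h(\W_1)\le\W_h$.
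\end{rem}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) For $x\in(\R^d)^N$ put $\hat x=\frac1N\sum_i\delta_{x^i}$ and $\Pi_T^x=\bigotimes_i\delta_{x^i}P^{\hat x}_{0,T}$. Lemma \ref{LC} with $\mu^i=\delta_{x^i}$ gives
\begin{equation}\label{s1}
\W_h\big((P^N_T)^*\delta_x,\Pi_T^x\big)\le C_T\Delta_N .
\end{equation}
On $\PP(\R^d)$ we have $\W_h\le h(\W_2)$, because $h(\sqrt\cdot)$ is concave. So Lemma \ref{LD}, \eqref{h1}, Jensen's inequality and {\bf(S)} yield
\begin{align*}
\W_h(\Pi_T^x,\Pi_T^y)&\le C\sum_{i=1}^N\Big\{\e^{-\lambda T}h(x^i-y^i)+\W_h(\hat x,\hat y)\int_0^T\e^{-\lambda(T-s)}\varepsilon(s)\d s\Big\}\\
&\le\tilde\varepsilon(T)\sum_{i=1}^Nh(x^i-y^i),
\end{align*}
where $\tilde\varepsilon(T)\to0$ as $T\to\infty$. Here we used $N\W_h(\hat x,\hat y)\le\sum_ih(x^i-y^i)$. Fix $T$ with $\tilde\varepsilon(T)\le\frac1{12}$. Combining this with \eqref{s1} for $x$ and for $y$, and integrating over couplings, we get
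\begin{equation}\label{s2}
\W_h\big((P^N_T)^*\mu^N,(P^N_T)^*\tilde\mu^N\big)\le\tfrac14\W_h(\mu^N,\tilde\mu^N)+C\Delta_N
\end{equation}
for all $\mu^N,\tilde\mu^N$.

(2) Write $\mu_t=P_t^*\mu_0$, $\mu_t^N=(P^N_t)^*\mu_0^N$ and $a(t)=\W_h(\mu_t^N,\mu_t^{\otimes N})$. By \eqref{s2}, Lemma \ref{LC} with $\mu^i=\mu_t$, and Lemma \ref{LB},
\begin{align*}
a(t+T)&\le2\W_h\big((P^N_T)^*\mu_t^N,(P^N_T)^*\mu_t^{\otimes N}\big)+2\W_h\big((P^N_T)^*\mu_t^{\otimes N},\mu_{t+T}^{\otimes N}\big)\\
&\le\tfrac12a(t)+C\Delta_N+C\e^{-\lambda t}v_N(\mu_0).
\end{align*}
Lemma \ref{LC} also gives $a(t)\le C[a(0)+v_N(\mu_0)+\Delta_N]$ for $t\le T$. Iteration proves \eqref{WH}, after decreasing $\lambda$.

(3) Apply \eqref{E} to $(\mu^N_{t-\tau},\mu_{t-\tau})$, and then use \eqref{WH} and Lemma \ref{LB}. This proves \eqref{main} for $k=N$. The general case follows from Han's inequality: for an exchangeable law and a product reference measure, the entropy of the $k$-marginal divided by $k$ is nondecreasing in $k$.
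\end{proof}

\section{Application in general L\'evy noise case}

In this section the noise is subject to no condition beyond {\bf(A)}. For the coefficients we assume:
\begin{enumerate}
\item[{\bf(B)}] $b^{(0)}$ and $b^{(1)}$ are of class $C^1$, with bounded and Lipschitz first derivatives.
\end{enumerate}

\begin{thm}\label{T3}
Assume {\bf(A)}, {\bf(S)} and {\bf(B)}. For every $t_0>0$ there are $c,\lambda>0$ such that \eqref{main} holds for all $t\ge t_0$, $1\le k\le N$, $\mu_0\in\PP_\gamma(\R^d)$ and exchangeable $\mu_0^N$.
\end{thm}

\begin{rem}
The theorem covers stable and tempered stable noise of every index $\alpha\in(0,2)$. It also covers noise of order zero, such as $\ell(r)=\log\log(\e^\e+1/r)$. Any independent L\'evy process with a finite $\gamma$-th moment may be added to the noise. For instance, with Cauchy noise, a bounded interaction and $\mu_0^N=\mu_0^{\otimes N}$, the entropy of the whole system is bounded uniformly in $N$ and $t\ge1$. No moment or density of $\mu_0$ is required in this case.
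\end{rem}

The following finite dimensional lemma replaces the chain rule. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{lem}\label{Ram}
Let $r_1,\dots,r_N\in(0,1]$ and $\mathbf p=\bigotimes_ip_{r_i}(\xi^i)\d\xi^i$. Let $\Psi=(\Psi^1,\dots,\Psi^N)$ be a $C^1$ map of $(\R^d)^N$ into itself with $\|\nabla\Psi\|\le\frac12$. Then
$$\Ent\big(\mathbf p\circ(\mathrm{id}+\Psi)^{-1}\,\big|\,\mathbf p\big)\le\int\Big\{6\sum_{i=1}^Nr_i^{-2}h(\Psi^i)+\|\nabla\Psi\|_{HS}^2\Big\}\d\mathbf p .$$
\end{lem}

\begin{proof}
The map $\mathrm{id}+\Psi$ is a diffeomorphism. With $U(\xi)=\sum_ih(\xi^i/r_i)$, a change of variables shows that the entropy equals
$$\int\big\{U(\xi+\Psi(\xi))-U(\xi)-\log\det(I+\nabla\Psi(\xi))\big\}\mathbf p(\d\xi).$$
Since $\Psi$ is Lipschitz and $\mathbf p$ has exponential tails, $\int\<\nabla U,\Psi\>\d\mathbf p=\int\mathrm{Tr}\,\nabla\Psi\,\d\mathbf p$. Hence the entropy is the integral of
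$$\big\{U(\xi+\Psi)-U(\xi)-\<\nabla U(\xi),\Psi\>\big\}+\big\{\mathrm{Tr}\,\nabla\Psi-\log\det(I+\nabla\Psi)\big\}.$$
By \eqref{h2} and \eqref{h1}, the first bracket is at most $6\sum_ir_i^{-2}h(\Psi^i)$. For a matrix $A$ with $\|A\|\le\frac12$ we have $|\mathrm{Tr}A^n|\le2^{2-n}\|A\|_{HS}^2$ for $n\ge2$. So the second bracket is at most $\sum_{n\ge2}n^{-1}2^{2-n}\|\nabla\Psi\|_{HS}^2\le\|\nabla\Psi\|_{HS}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $L=\|\nabla b^{(0)}\|_\infty+2K_b$ and fix $\tau\in(0,t_0\wedge1]$ with $\e^{L\tau}\le\frac65$. By Theorem \ref{T2} it suffices to prove \eqref{E}. Let $(X_0,Y_0)$ be a coupling of $\mu^N$ and $\mu^{\otimes N}$, independent of the noise, and put
\begin{equation}\label{D}
\mathcal D=\sum_{i=1}^N\E h(X_0^i-Y_0^i)+v_N(\mu)+\Delta_N .
\end{equation}
Let $X$ solve \eqref{PS}, and let $Y^i$ solve \eqref{DE} with the same noise $Z^i$. We show that $\Ent(\L_{X_\tau}|\L_{Y_\tau})\le C\mathcal D$.

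(1) \emph{Selection of the jumps.} Apply Lemma \ref{LA} with $m=3/\tau$. We may then realize the noise as
$$Z^i=\bar Z^i+\sum_{j\ge0}Z^{i,j}$$
with independent summands. Here $\bar Z^i$ is a L\'evy process, and $Z^{i,j}$ is compound Poisson with rate $m$ and jump density $p_{2^{-j}r_0}$.

Let $J_i$ be the least $j$ for which $Z^{i,j}$ jumps in $(0,\tau)$. Let $s_i$ be the time and $\xi^i$ the size of the first jump of $Z^{i,J_i}$, and set $r_i=2^{-J_i}r_0$. Since $\P(J_i\ge j)=\e^{-3j}$ and $\e^3>16$, we have $\E r_i^{-4}<\infty$. The total variation $A_i$ of $\sum_jZ^{i,j}$ on $[0,\tau]$ satisfies $\E A_i^4<\infty$, by Minkowski's inequality.

Let $\G$ be generated by $(X_0,Y_0)$, the processes $\bar Z^i$, all jump times of the $Z^{i,j}$, and all their jump sizes other than $\xi^1,\dots,\xi^N$. The selection uses jump times only. So, given $\G$, the vector $\xi$ has the law $\mathbf p$ of Lemma \ref{Ram}, and
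$$X_\tau=\Phi(\xi),\qquad Y_\tau=\bar\Phi(\xi)=(\phi_1(\xi^1),\dots,\phi_N(\xi^N))$$
for $C^1$ maps $\Phi,\bar\Phi$ determined by $\G$.

(2) \emph{Change of variables.} Denote by $\mathbf b$ and $\bar{\mathbf b}_s$ the drifts of $X$ and $Y$ on $(\R^d)^N$. Their Jacobians have operator norm at most $L$. The derivatives $M_t=\partial X_t/\partial\xi$ and $\bar M_t=\partial Y_t/\partial\xi$ solve
\begin{equation}\label{Jac}
M_t=D_t+\int_0^t\nabla\mathbf b(X_s)M_s\d s,\qquad\bar M_t=D_t+\int_0^t\nabla\bar{\mathbf b}_s(Y_s)\bar M_s\d s,
\end{equation}
where $D_t=\mathrm{diag}(1_{\{t\ge s_i\}}I_d)$. Since $\|D_t\|\le1$ and $D_\tau=I$, both $\|\nabla\Phi-I\|$ and $\|\nabla\bar\Phi-I\|$ are at most $\e^{L\tau}-1\le\frac15$. Thus $\bar\Phi$ is a diffeomorphism. The map $\Psi=\bar\Phi^{-1}\circ\Phi-\mathrm{id}$ satisfies
\begin{equation}\label{Psi}
\nabla\Psi=\nabla\bar\Phi(\xi+\Psi)^{-1}\big[\nabla\Phi(\xi)-\nabla\bar\Phi(\xi+\Psi)\big],\qquad\|\nabla\Psi\|\le\tfrac54\cdot\tfrac25=\tfrac12 .
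\end{equation}
Moreover $|\Psi^i(\xi)|=|\phi_i^{-1}(X^i_\tau)-\phi_i^{-1}(Y^i_\tau)|\le\frac54|X^i_\tau-Y^i_\tau|$. Relative entropy is jointly convex and is invariant under the bijection $\bar\Phi$. So Lemma \ref{Ram} gives
\begin{equation}\label{two}
\Ent(\L_{X_\tau}|\L_{Y_\tau})\le C\sum_{i=1}^N\E\big[r_i^{-2}h(X^i_\tau-Y^i_\tau)\big]+\E\|\nabla\Psi(\xi)\|_{HS}^2 .
\end{equation}

(3) \emph{The first term in \eqref{two}.} Let $\tilde Y$ be a copy of $Y$, independent of everything else. Let $\bar Y^i$ solve \eqref{DE} from $Y^i_0$ with noise $\bar Z^i$. Then $|Y^i_s-\bar Y^i_s|\le\e^{L\tau}A_i$ for $s\le\tau$, and $(\bar Y^i,\tilde Y^i)$ is independent of $r_i$. We use $V_N(u+z)\le2V_N(u)+\<z\>^2$ to pass from $Y^i$ to $\bar Y^i$ and back, and then apply Lemma \ref{LB}:
\begin{align*}
\E\big[r_i^{-2}V_N(Y^i_s-\tilde Y^i_s)\big]&\le2\,\E r_i^{-2}\,\E V_N(\bar Y^i_s-\tilde Y^i_s)+C\,\E\big[r_i^{-2}(1+A_i^2)\big]\\
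&\le C\big[1+\E V_N(Y^i_s-\tilde Y^i_s)\big]\le C[v_N(\mu)+\Delta_N].
\end{align*}
The final bound also holds with $Y^l_s-\tilde Y^l_s$, $l\ne i$, on the left, by independence. Hence \eqref{Cb} with $w=r_i^{-2}$ gives
$$\E\big[r_i^{-2}h(B^j_s(Y_s))\big]\le\frac CN[v_N(\mu)+\Delta_N],\qquad1\le i,j\le N,\ s\le\tau.$$
Since $r_i$ is independent of $(X_0,Y_0)$, the pathwise bound \eqref{Ca} now shows that the first term in \eqref{two} is at most $C\mathcal D$.

(4) \emph{The second term in \eqref{two}.} By {\bf(B)}, the maps $\nabla\phi_i$ are bounded and Lipschitz with a deterministic constant. Therefore
$$\|\nabla\bar\Phi(\xi+\Psi)-\nabla\bar\Phi(\xi)\|_{HS}^2\le C\sum_i1\wedge|\Psi^i|^2\le C\sum_ih(X^i_\tau-Y^i_\tau).$$
Next, \eqref{Jac} and Gronwall's inequality give
$$\|\nabla\Phi(\xi)-\nabla\bar\Phi(\xi)\|_{HS}\le\e^{2L\tau}\int_0^\tau\|\nabla\mathbf b(X_s)-\nabla\bar{\mathbf b}_s(Y_s)\|_{HS}\,\d s .$$
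The matrix under the integral is the sum of two parts. The first has blocks $\frac1N\nabla_2b^{(1)}(X^i_s,X^j_s)$, so its squared Hilbert--Schmidt norm is at most $dK_b^2$. The second is block diagonal, with $i$-th block
$$\nabla b^{(0)}(X^i_s)-\nabla b^{(0)}(Y^i_s)+\frac1N\sum_l\big[\nabla_1b^{(1)}(X^i_s,X^l_s)-\nabla_1b^{(1)}(Y^i_s,Y^l_s)\big]+\Gamma^i_s,$$
where
$$\Gamma^i_s=\frac1N\sum_l\Big[\nabla_1b^{(1)}(Y^i_s,Y^l_s)-\int\nabla_1b^{(1)}(Y^i_s,y)(P_s^*\mu)(\d y)\Big].$$
The summands of $\Gamma^i_s$ are bounded. Given $Y^i_s$, those with $l\ne i$ are independent and centered. Hence $\E\|\Gamma^i_s\|_{HS}^2\le C/N$. The rest of the block has norm at most $C(1\wedge(u_i+\bar u))$, where $u_i=|X^i_s-Y^i_s|$ and $\bar u=\frac1N\sum_lu_l$. Since $Nh(\bar u)\le\sum_lh(u_l)$, we conclude from \eqref{Psi} and \eqref{Cc} that
$$\E\|\nabla\Psi(\xi)\|_{HS}^2\le C+C\sup_{s\le\tau}\sum_i\E h(X^i_s-Y^i_s)\le C\mathcal D .$$
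Taking the infimum over $(X_0,Y_0)$ proves \eqref{E}.
\end{proof}

The requirement $\ell(0+)=\infty$ cannot be weakened to a positive lower bound. The next result applies, for example, to $\nu(\d z)=M|z|^{-d}\e^{-|z|}\d z$.

\begin{prp}\label{P3}
Let $b^{(0)}(x)=-x$, $b^{(1)}=0$ and $\gamma=0$. Suppose that $Z$ has no Gaussian part and that $\nu(\d z)\le M|z|^{-d}\d z$ on the unit ball. If $q:=M|\mathbb S^{d-1}|t<1$, then \eqref{main} fails at time $t$ for every constant $c$.
\end{prp}

\begin{proof}
Let $O_t=\int_0^t\e^{-(t-s)}\d Z_s$, and suppose that \eqref{main} holds. Take $k=N$, $\mu_0=\delta_0$ and $\mu_0^N=\delta_y^{\otimes N}$, divide by $N$, and let $N\to\infty$. We obtain $\Ent(\L_{O_t+\e^{-t}y}|\L_{O_t})\le C|y|^2$. By Pinsker's inequality, the distribution function of the first coordinate of $O_t$ is then Lipschitz.

On the other hand, $O_t=a+\sum_{s\le t}\e^{-(t-s)}(Z_s-Z_{s-})$ for a constant vector $a$. For $\epsilon<1$, with probability at least $c\epsilon^q$ no jump before time $t$ exceeds $\epsilon$ in size. Independently of this event, the remaining jumps have total size of mean at most $q\epsilon$. So $\P(|O_t-a|\le2\epsilon)\ge c\epsilon^q/2$. This contradicts the Lipschitz property as $\epsilon\downarrow0$.
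\end{proof}

\section{Application in $\alpha$-stable noise case}

For noise of order larger than one, condition {\bf(B)} can be dropped. In particular $b^{(0)}$ may grow superlinearly.

\begin{thm}\label{T4}
Assume {\bf(A)} and {\bf(S)}, with $\ell(r)\ge c_0r^{-\alpha}$ for some $c_0>0$ and $\alpha\in(1,2)$. Then the conclusion of Theorem \ref{T3} holds.
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 4.1]{HYY} imply those of Theorem \ref{T4} with $\gamma=1$. Indeed, there $b^{(0)}$ is dissipative at long distance with a constant exceeding $2K_b$, which gives {\bf(A2)}. Step (4) of their proof shows that
$$\widetilde\W_1\big((P^N_t)^*\mu_0^N,(P_t^*\mu_0)^{\otimes N}\big)\le c\e^{-\lambda t}\widetilde\W_1(\mu_0^N,\mu_0^{\otimes N})+o(N),$$
which gives {\bf(S)} as in Remark \ref{R2}(2)--(3). So, for $\mu_0\in\PP_{1+\delta}(\R^d)$ and $t\ge1$,
\begin{align*}
&\Ent\big((P_t^{[k],N})^*\mu_0^N\,\big|\,(P_t^*\mu_0)^{\otimes k}\big)\\
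&\qquad\le ck\Big\{\e^{-\lambda t}\Big[\frac{\W_h(\mu_0^N,\mu_0^{\otimes N})}N+\frac{1+\mu_0(|\cdot|^{1+\delta})}{N^\delta}\Big]+N^{1-\alpha}\Big\}.
\end{align*}
For fixed $k$, the total variation rate obtained from this by Pinsker's inequality is slower than that of \cite{HYY}. For large times, however, it remains informative for $k\ll N^{\alpha-1}$, whereas their bound requires $k\ll N^{1-1/\alpha}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T4}]
We prove \eqref{E} for any $\tau\in(0,1]$ by a jump version of coupling by change of measure; see \cite{WW} for that method with subordinate Brownian noise. Let $X$, $Y$ and $\mathcal D$ be as in \eqref{D}.

(1) For $t<\tau$ put $m(t)=4/(\tau-t)$ and $r(t)=\kappa(\tau-t)^{1/\alpha}$. We have
$$r^{-\alpha}p_r(z)\le C|z|^{-d-\alpha}\e^{-|z|/(2r)},\qquad m(t)=4\kappa^\alpha r(t)^{-\alpha}.$$
So $m(t)p_{r(t)}(z)\d z\le\nu(\d z)$ if $\kappa\in(0,1]$ is small enough. We may therefore split off from each $Z^i$ an independent family of jumps with intensity $m(t)p_{r(t)}(z)\d t\d z$. Call their times the \emph{resets} of particle $i$. The event $A^i_{s,t}$ that particle $i$ has no reset in $(s,t)$ is independent of the past at time $s$, and
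$$\P(A^i_{s,t})=\Big(\frac{\tau-t}{\tau-s}\Big)^4 .$$

Let $\hat Y^i$ start from $Y_0^i$ and follow \eqref{DE} with noise $Z^i$, with one modification. At a reset $s$ of particle $i$, the jump $\xi$ is replaced by $\xi+U^i_{s-}$, where $U^i=X^i-\hat Y^i$. Thus $U^i$ vanishes at each reset of particle $i$. Between resets,
$$\dot U^i_t=b^\mu_t(X^i_t)-b^\mu_t(\hat Y^i_t)+B^i_t(X_t),$$
with $B^i_t$ as in \eqref{Bdef}. Consequently
\begin{equation}\label{U}
|U^i_{t-}|\le\e^{K}\Big\{1_{A^i_{0,t}}|U^i_0|+\int_0^t1_{A^i_{s,t}}|B^i_s(X_s)|\d s\Big\}.
\end{equation}
The resets accumulate at $\tau$, so $U_t\to0$ almost surely as $t\uparrow\tau$.

(2) Fix $t'<\tau$. Condition on $(X_0,Y_0)$, the reset times and the remaining noise, and list the finitely many resets before $t'$ in chronological order. Then $Y_{t'}$ is a function of the original jump sizes, and $\hat Y_{t'}$ is the same function of the modified ones. Each modification is a shift that depends only on the earlier jump sizes. By \eqref{h2} and the symmetry of $p_r$,
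$$\Ent\big(p_r(\cdot-u)\,\big|\,p_r\big)\le6h(u/r).$$
The decomposition of entropy into conditional entropies, joint convexity and the compensation formula therefore give
\begin{equation}\label{cost}
\Ent(\L_{\hat Y_{t'}}|\L_{Y_{t'}})\le6\int_0^\tau m(t)\sum_{i=1}^N\E h\big(U^i_{t-}/r(t)\big)\d t .
\end{equation}
As $t'\uparrow\tau$, we have $\hat Y_{t'}\to X_\tau$ and $Y_{t'}\to Y_\tau$ almost surely. By lower semicontinuity, the right-hand side of \eqref{cost} also bounds $\Ent(\L_{X_\tau}|\L_{Y_\tau})$.

(3) Fix $t<\tau$, and write $r=r(t)$ and $w(s)=(\tau-t)/(\tau-s)^2$. Then $\int_0^tw(s)\d s\le1$. By Jensen's inequality and \eqref{h1}, for $a_s\ge0$,
$$h\Big(\frac1r\int_0^ta_s\d s\Big)\le\int_0^tw(s)h\Big(\frac{a_s}{rw(s)}\Big)\d s\le\int_0^t\Big(\frac1r+\frac1{r^2w(s)}\Big)h(a_s)\d s .$$
We also have
$$\int_0^t\P(A^i_{s,t})\d s\le\tau-t,\qquad\int_0^t\frac{\P(A^i_{s,t})}{w(s)}\d s\le(\tau-t)^2 .$$
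Apply these bounds in \eqref{U}, using the independence of $A^i_{s,t}$ from $X_s$, and then use \eqref{Cc}. We obtain
$$m(t)\sum_i\E h\big(U^i_{t-}/r(t)\big)\le C\mathcal D\Big\{(\tau-t)^{3-\frac2\alpha}+(\tau-t)^{-\frac1\alpha}+(\tau-t)^{1-\frac2\alpha}\Big\}.$$
This is integrable on $(0,\tau)$ because $\alpha>1$. Hence \eqref{E} holds, and Theorem \ref{T2} applies.
\end{proof}

The last integral diverges for $\alpha\le1$, which is why Section 3 uses an anticipating transformation. We now show that the rates in \eqref{rates} are optimal, for every index $\alpha$.

\begin{thm}\label{T5}
Let $d\ge2$, and let $Z$ be rotationally invariant $\alpha$-stable with $\alpha\in(0,2)$. Let $\gamma\in(0,1]$ with $\gamma<\alpha$, and take
$$b^{(0)}(x)=-x,\qquad b^{(1)}(x,y)=\tfrac12\<y_2\>^\gamma e_1,\qquad\mu_0=\delta_0,\qquad\mu_0^N=\delta_0^{\otimes N}.$$
Then {\bf(A)}, {\bf(S)} and {\bf(B)} hold. Denote the left-hand side of \eqref{main} by $H_k$. Uniformly in $t\ge1$:
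\begin{enumerate}
\item[(1)] $H_N\ge c\Delta_N-C$.
\item[(2)] $H_k\ge ckN^{1-\alpha/\gamma}$ for all large $N$ and all $\frac\alpha\gamma\log N\le k\le N$.
\item[(3)] For each $\delta>0$ there is a fixed $k$ such that $H_k\ge cN^{1-\alpha/\gamma-\delta}$ for all large $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions {\bf(A)} and {\bf(B)} are immediate. Synchronous coupling shows that $P_t^*$ contracts $\W_1$ at rate $\frac12$, which gives {\bf(S)}. Put
$$O^i_t=\int_0^t\e^{-(t-s)}\d Z^i_s,\qquad G^i=\frac12\int_0^t\e^{-(t-s)}\<O^i_{s,2}\>^\gamma\d s,\qquad S=\frac1N\sum_iG^i .$$
Then $X^i_t=O^i_t+Se_1$, while $P_t^*\mu_0$ is the law of $O^1_t+\bar se_1$ with $\bar s=\E G^1\le C$. For $t\ge\frac12$, the coordinates of $O^1_t$ are symmetric stable, with scale bounded above and below.

We claim that
\begin{equation}\label{tail}
\P(G^1\ge u)\ge cu^{-\alpha/\gamma},\qquad u\ge1,\ t\ge1 .
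\end{equation}
Indeed, $|O^1_{t-1/2,2}|\ge\rho$ with probability at least $c\rho^{-\alpha}$ for $\rho\ge1$. Independently, with probability at least $\frac12$, the later noise contributes at most a constant $C$ throughout $[t-\frac12,t]$. On both events $|O^1_{s,2}|\ge\rho/2-C$ on this interval, and \eqref{tail} follows.

(1) Let $T(x)=\frac1N\sum_i1_{\{x^i_1\le\bar s\}}-\frac12$. Under $(P_t^*\mu_0)^{\otimes N}$, Hoeffding's inequality gives $\E\e^{NT^2}\le3$. Let $F$ be the distribution function of $O^1_{t,1}$, and let $\hat F$ be the empirical distribution function of $(O^i_{t,1})_{i\le N}$. Then
$$T(X_t)=\hat F(\bar s-S)-\tfrac12,\qquad|F(u)-\tfrac12|\ge c(1\wedge|u|),\qquad\E\|\hat F-F\|_\infty^2\le C/N,$$
the last by the Dvoretzky--Kiefer--Wolfowitz inequality. The variational formula for entropy yields
$$H_N\ge cN\,\E(1\wedge|S-\bar s|^2)-C\ge\tfrac c4N\,\E(1\wedge|S-S'|^2)-C,$$
where $S'$ is an independent copy of $S$.

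The variable $S-S'$ is a sum of $N$ independent copies of $\eta=(G^1-G^2)/N$. Put $a_*=\E(1\wedge\eta^2)$ and $a(u)=1-\E\cos(u\eta)$. Then $0\le a(u)\le1\wedge2a_*$ for $u\in[0,1]$, and $\int_0^1a(u)\d u\ge ca_*$. By concavity of $a\mapsto1-(1-a)^N$,
$$2\,\E(1\wedge|S-S'|^2)\ge\int_0^1\big[1-(1-a(u))^N\big]\d u\ge c(1\wedge Na_*).$$
By \eqref{tail} and $\bar s\le C$, we have $N^2a_*\ge c\int_1^Nu^{1-\alpha/\gamma}\d u$. In view of \eqref{rates}, this proves (1).

(2)--(3) Since $H_k$ is nondecreasing in $k$, we may assume $k\le N/2$. For $A\ge1\vee\bar s$, let $\Lambda$ be the set of $x\in(\R^d)^k$ such that $x^i_1\ge2A$ for at least half of the indices $i$. By \eqref{tail}, the event $\{\max_{j>k}G^j\ge2AN\}$ has probability at least $cN^{1-\alpha/\gamma}A^{-\alpha/\gamma}$. It forces $S\ge2A$, and it is independent of $O^1,\dots,O^k$. With probability at least $\frac12$, at least half of $O^1_{t,1},\dots,O^k_{t,1}$ are nonnegative. Hence
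$$\P\big((X^1_t,\dots,X^k_t)\in\Lambda\big)\ge cN^{1-\alpha/\gamma}A^{-\alpha/\gamma},\qquad(P_t^*\mu_0)^{\otimes k}(\Lambda)\le(CA^{-\alpha/2})^k .$$
Testing the entropy with $a1_\Lambda$, $a>0$, gives
$$H_k\ge caN^{1-\alpha/\gamma}A^{-\alpha/\gamma}-\e^a(CA^{-\alpha/2})^k .$$
For (2), take $a=k$ and a constant $A$ with $CA^{-\alpha/2}\le\e^{-2}$. The last term is then at most $\e^{-k}\le N^{-\alpha/\gamma}$. For (3), take $a=1$, $A=N^{\delta\gamma/\alpha}$, and $k$ with $\delta\gamma k/2>\alpha/\gamma-1+\delta$.
\end{proof}

\appendix
\section{Appendix}

Throughout the Appendix we assume {\bf(A)}. The first lemma extracts jumps of all dyadic sizes from the noise.

\begin{lem}\label{LA}
For every $m>0$ there is $r_0\in(0,1]$ such that $m\sum_{j\ge0}p_{2^{-j}r_0}(z)\d z\le\nu(\d z)$.
\end{lem}

\begin{proof}
We have $p_r(z)\le Cr^{-d}\e^{-|z|/r}$ and $\sup_{u>0}\sum_{j\ge0}(2^ju)^d\e^{-2^ju/2}<\infty$. So the density on the left is at most $C_dm|z|^{-d}\e^{-|z|/(2r_0)}$. Choose $\delta>0$ with $\ell\ge C_dm$ on $(0,\delta]$. Then choose $r_0$ so small that $1/(2r_0)\ge\theta$ and $C_dm\,\e^{-\delta(1/(2r_0)-\theta)}\le\inf\ell$.
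\end{proof}

\begin{lem}\label{LB}
Let $Y,\tilde Y$ solve \eqref{DE} with the same $\mu$ and independent noises. Then
$$\E V_N(Y_t-\tilde Y_t)\le\e^{-\lambda t}\E V_N(Y_0-\tilde Y_0)+C\Delta_N,\qquad t\ge0 .$$
In particular $v_N(P_t^*\mu)\le\e^{-\lambda t}v_N(\mu)+C\Delta_N$.
\end{lem}

\begin{proof}
If $\gamma=0$, then $V_N\le\frac12$ and there is nothing to prove. Let $\gamma>0$. From $h\le rh'\le2h$, $r^2h''\le2h$ and $V_N(u)\le\<u\>^2/2$ we get, uniformly in $N$,
$$\nabla V_N(u)=\vartheta(u)V_N(u)\<u\>^{-2}u\quad\text{with }\vartheta(u)\in[\gamma,2\gamma],\qquad\|\nabla^2V_N\|\le C .$$
Apply It\^o's formula to $V_N(Y_t-\tilde Y_t)$. The drifts of the two noises cancel. By {\bf(A1)} and {\bf(A2)}, the drift $b^\mu_t$ contributes at most $-\gamma K_2V_N+C$. The Gaussian parts and the jumps of size at most one contribute at most $C$.

For the large jumps, note that $\<u+z\>^\gamma\le\<u\>^\gamma+\<z\>^\gamma$. Convexity and \eqref{h1} then give
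$$V_N(u+z)\le(1-\epsilon)^{-1}V_N(u)+\epsilon^{-1}V_N(z),\qquad\epsilon\in(0,1).$$
For small $\epsilon$, the large jumps thus contribute at most $\frac12\gamma K_2V_N+C\Delta_N$. Localization and Fatou's lemma finish the proof.
\end{proof}

For the next lemma, let $\mu^1,\dots,\mu^N\in\PP_\gamma(\R^d)$ have average $\mu$. Let $Y^i$ solve \eqref{DE} with noise $Z^i$, where $Y_0$ has law $\bigotimes_i\mu^i$. By linearity, the average of the laws of the $Y^i_t$ is $P_t^*\mu$. Let $\tilde Y$ be an independent copy of $Y$. Let $X$ solve \eqref{PS} with the same noises as $Y$, with $(X_0,Y_0)$ independent of these noises. Put
\begin{equation}\label{Bdef}
B^i_t(x)=\frac1N\sum_{l=1}^Nb^{(1)}(x^i,x^l)-\int b^{(1)}(x^i,y)(P_t^*\mu)(\d y).
\end{equation}

\begin{lem}\label{LC}
Let $t\le T$ and $\Xi_j=h(X^j_0-Y^j_0)+\int_0^Th(B^j_s(Y_s))\d s$. Then
\begin{equation}\label{Ca}
h(X^i_t-Y^i_t)\le C_T\Big(\Xi_i+\frac1N\sum_j\Xi_j\Big).
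\end{equation}
If $w\ge0$ and $(w,Y^i)$ is independent of $((Y^l)_{l\ne i},\tilde Y)$, then for all $j$,
\begin{equation}\label{Cb}
\E\big[w\,h(B^j_t(Y_t))\big]\le\frac C{N^2}\sum_l\E\big[w\,V_N(Y^l_t-\tilde Y^l_t)\big].
\end{equation}
Finally,
\begin{equation}\label{Cc}
\sum_i\E\big[h(X^i_t-Y^i_t)+h(B^i_t(X_t))\big]\le C_T\Big\{\sum_i\E h(X^i_0-Y^i_0)+\frac1N\sum_lv_N(\mu^l)+\Delta_N\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $u_i=|X^i-Y^i|$, and let $\bar u$ be the average of the $u_i$. The noises cancel, so
$$\dot u_i\le Ku_i+K_b\bar u+|B^i_t(Y_t)|\qquad\text{for a.e. }t.$$
Apply Gronwall's inequality first to $\bar u$ and then to $u_i$. Jensen's inequality and \eqref{h1} then give \eqref{Ca}.

Next, write $B^j_t(Y_t)=\frac1N\sum_l\zeta_l$ with
$$\zeta_l=b^{(1)}(Y^j_t,Y^l_t)-\tilde\E\,b^{(1)}(Y^j_t,\tilde Y^l_t),$$
where $\tilde\E$ integrates over $\tilde Y$. By {\bf(A1)} and Jensen's inequality, $h(\zeta_l/N)\le CN^{-2}\tilde\E V_N(Y^l_t-\tilde Y^l_t)$. Given $(w,Y^i,Y^j)$, the $\zeta_l$ with $l\ne i,j$ are independent and centered. Adding them one at a time in \eqref{h2} shows that
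$$\E\Big[h\Big(\frac1N\sum_{l\ne i,j}\zeta_l\Big)\,\Big|\,w,Y^i,Y^j\Big]\le6\sum_{l\ne i,j}\E\big[h(\zeta_l/N)\,\big|\,w,Y^i,Y^j\big].$$
The at most two remaining terms are separated by \eqref{h1}. This proves \eqref{Cb}.

Estimate \eqref{Cc} follows from \eqref{Ca}, from \eqref{Cb} with $w=1$, from Lemma \ref{LB}, and from $|B^i_t(X_t)-B^i_t(Y_t)|\le2K_bu_i+K_b\bar u$.
\end{proof}

The last lemma transports small displacements at quadratic cost; see \cite{M} for a discussion of such bounds for diffusions. The proof uses the refined basic coupling of Luo and Wang \cite{LW} and the duality between gradient and transport estimates of Kuwada \cite{K}.

\begin{lem}\label{LD}
There are $C,\lambda>0$, depending only on $d$, $\nu$, $K_2$, $R$ and an upper bound for $K$, such that for all $\mu,\tilde\mu\in\PP_\gamma(\R^d)$,
$$\W_2(\delta_xP^\mu_{0,t},\delta_yP^{\tilde\mu}_{0,t})\le C\e^{-\lambda t}|x-y|+CK_b\int_0^t\e^{-\lambda(t-s)}\W_1(P_s^*\mu,P_s^*\tilde\mu)\d s .$$
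\end{lem}

\begin{proof}
We first take $\tilde\mu=\mu$. By Lemma \ref{LA}, the noise contains an independent compound Poisson part with rate $m=8K+1$ and jump density $p_r$, for some $r>0$. Condition on the rest of the noise, and let $Q_{s,t}$ be the resulting transition kernels. Between the Poisson jumps, the process follows deterministic maps $\phi_{s,t}$ with
$$|\phi_{s,t}(x)-\phi_{s,t}(y)|\le\min\Big\{\e^{K(t-s)}|x-y|,\ R\vee\e^{-K_2(t-s)}|x-y|\Big\}.$$
All the bounds below are uniform in the conditioned path and in the starting time.

(1) \emph{A coupling.} Run two copies $V,V'$ with the same jump times, and put $D=|V-V'|$. If $\delta=V-V'$ satisfies $0<|\delta|\le R$ just before a jump $\xi$ of $V$, let $V'$ jump by $\xi\pm\delta$ with probabilities
$$\tfrac12\big(1\wedge p_r(\xi\pm\delta)/p_r(\xi)\big).$$
In all other cases let $V'$ jump by $\xi$. This is a Metropolis step, so the jump of $V'$ has density $p_r$.

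After a time $t$ we have $D_t\le2R\vee\e^{-K_2t}D_0$. Each attempt merges the copies with probability at least $\frac12\e^{-R/r}$. Moreover, a period of length $K_2^{-1}\log2$ without jumps brings $D$ from at most $2R$ to at most $R$. Hence $\P(D_t>0)\le\varrho(t,D_0)$ for a function $\varrho\le1$ that decreases to $0$ as $t\to\infty$ for each $D_0$.

(2) \emph{A gradient bound.} Write $|\nabla g|$ for the local Lipschitz constant of $g$. We claim that, for $f\in C_b^1(\R^d)$,
\begin{equation}\label{grad}
|\nabla Q_{0,T}f|\le\eta(T)\big(Q_{0,T}|\nabla f|^2\big)^{1/2},\qquad\lim_{T\to\infty}\eta(T)=0 .
\end{equation}
Let $Y$ be the process started at $x$. The event that $[0,T/3]$ or $[2T/3,T]$ contains no Poisson jump has probability at most $2\e^{-mT/3}$. By the Cauchy--Schwarz inequality, it contributes at most $\sqrt2\,\e^{(K-m/6)T}$ to $\eta(T)$.

Outside this event, condition on the first and the last jump time, $s_1\le T/3$ and $s_2\ge2T/3$. With $a=\phi_{0,s_1}(x)$, the conditional mean of $f(Y_T)$ is
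$$F(x)=\int p_r(u-a)\,Q_{s_1,s_2}G(u)\d u,\qquad G(v)=\int f(\phi_{s_2,T}(v+w))p_r(w)\d w .$$
Put $\Gamma(v)=\int|\nabla f|(\phi_{s_2,T}(v+w))p_r(w)\d w$. Then $|\nabla G|\le\e^{K(T-s_2)}\Gamma$ and $\Gamma(v')\le\e^{|v-v'|/r}\Gamma(v)$.

Run the coupling of step (1) on $[s_1,s_2]$, starting $V$ from the law $p_r(\cdot-a)$ and $V'$ from $a$. Let $V,V',D$ now denote the terminal values. Since $\int\nabla p_r=0$ and $|\nabla p_r|\le p_r/r$,
\begin{align*}
|\nabla F|(x)&\le r^{-1}\e^{Ks_1}\E|G(V)-G(V')|\le r^{-1}\e^{K(s_1+T-s_2)}\E\big[D\e^{D/r}\Gamma(V)\big]\\
&\le r^{-1}\e^{K(s_1+T-s_2)}\big(\E[D^2\e^{2D/r}]\big)^{1/2}\,\E\big[|\nabla f|^2(Y_T)\,\big|\,s_1,s_2\big]^{1/2}.
\end{align*}
Once $\e^{-K_2T/3}\le\frac14$, step (1) gives
$$\E[D^2\e^{2D/r}]\le\int\varrho(T/3,|w|)\,(2R+|w|)^2\,\e^{4R/r+|w|/(2r)}p_r(w)\d w .$$
This tends to $0$ as $T\to\infty$, by dominated convergence. The integral of $\e^{2K(s_1+T-s_2)}$ over the event under consideration is at most $(m/(m-2K))^2$. One more application of the Cauchy--Schwarz inequality proves \eqref{grad}.

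(3) \emph{Duality.} The curve $\rho_u=\delta_{x+u(y-x)}Q_{0,T}$, $u\in[0,1]$, is weakly continuous and lies in $\PP_2(\R^d)$. By \eqref{grad}, for $\varphi\in C_c^\infty((0,1)\times\R^d)$,
$$\Big|\int_0^1\rho_u(\partial_u\varphi)\d u\Big|\le\eta(T)|x-y|\,\|\nabla\varphi\|_{L^2(\rho_u\d u)} .$$
By the Riesz representation theorem, $\rho$ solves a continuity equation whose velocity field has norm at most $\eta(T)|x-y|$ in $L^2(\rho_u\d u)$. By \cite[Theorem 8.3.1]{AGS}, the $\W_2$-length of such a curve is at most this norm. So $\W_2(\rho_0,\rho_1)\le\eta(T)|x-y|$.

Average over the conditioned noise, fix $T$ with $\eta(T)\le\frac12$, and iterate. Using synchronous coupling on the last incomplete period, we obtain
\begin{equation}\label{con}
\W_2(\rho P^\mu_{s,t},\rho'P^\mu_{s,t})\le C\e^{-\lambda(t-s)}\W_2(\rho,\rho'),\qquad\rho,\rho'\in\PP(\R^d).
\end{equation}

(4) \emph{Two environments.} We have $\|b^\mu_s-b^{\tilde\mu}_s\|_\infty\le K_b\W_1(P_s^*\mu,P_s^*\tilde\mu)$. With $t_n=n\wedge t$, synchronous coupling gives, for every $\rho$,
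$$\W_2(\rho P^\mu_{t_n,t_{n+1}},\rho P^{\tilde\mu}_{t_n,t_{n+1}})\le\e^KK_b\int_{t_n}^{t_{n+1}}\W_1(P_s^*\mu,P_s^*\tilde\mu)\d s .$$
Apply \eqref{con} to consecutive terms of the sequence $\delta_yP^{\tilde\mu}_{0,t_n}P^\mu_{t_n,t}$ and sum over $n$. Together with \eqref{con} for $\delta_x$ and $\delta_y$, this proves the lemma.
\end{proof}

\end{document}
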